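\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\supp}{supp}

\title{Subtree roots of almost all trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subtree roots of a tree are the zeros of the polynomial that counts its subtrees by order. We prove that the subtree roots of a uniformly random tree, labelled or unlabelled, have a deterministic limiting distribution, and we describe its support. The limit has no atoms, and its support is a nowhere dense set of positive area with infinitely many holes. It follows that almost every tree has a subtree root of modulus $2-o(1)$, and that almost every tree has linearly many subtree roots outside the annulus conjectured by Brown and Mol. The existence of the limit is proved for a class of polynomials that also contains the independence polynomial, the domination polynomial, and the partition function of every connected finite spin system.
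\end{abstract}

\section{Introduction}

Write $|T|$ for the order of a tree $T$, and $s_k(T)$ for the number of its $k$-vertex subtrees. Jamison \cite{Jamison} studied these numbers through the \emph{subtree polynomial}
\[
\Phi_T(z)=\sum_{k\ge1}s_k(T)z^k .
\]
Counting only the subtrees that contain a vertex $v$ gives the \emph{local subtree polynomial} $\Phi_{T,v}(z)$.

For large trees, a good deal is known about $\Phi_T$ at the point $z=1$. Wagner \cite{Wagner} proved a log-normal limit law for the number of subtrees of a random tree. Ralaivaosaona and Wagner \cite{RW} showed that subtree orders are typically close to Gaussian. Cambie, Wagner and Wang \cite{CWW} proved that $|T|^{-1}\log\Phi_T(1)$ converges along every Benjamini--Schramm convergent sequence of trees.

Brown and Mol \cite{BM} began the study of the complex zeros of $\Phi_T$, the \emph{subtree roots}. One of their conjectures was recently settled by Jin, Ma and Wang.

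\begin{theorem}[\cite{JMW}]\label{thm:JMW}
Every subtree root $z$ of a tree of order $n\ge2$ satisfies $|z|\le1+\sqrt[n-1]{n-1}$.
\end{theorem}

Plots of the roots of all trees of a given order also led Brown and Mol to a stronger statement, which is left open in \cite{JMW}.

\begin{conjecture}[\cite{BM}]\label{conj}
Every subtree root $z$ of a tree of order $n\ge2$ satisfies $\frac12\le|z+\frac12|\le\frac12+\sqrt[n-1]{n-1}$.
\end{conjecture}

Both statements concern the most extreme roots. Here we ask where the bulk of the roots lies, that is, whether these plots have a limit as $n\to\infty$.

Limit laws of this kind are known when the roots are real, as for the matching polynomial \cite{ACFK}, and for special self-similar graphs such as Cayley trees \cite{CHJR}. For roots spread over the plane, the general results of Ab\'ert and Hubai \cite{AH} and of Csikv\'ari and Frenkel \cite{CF} give the convergence of holomorphic moments, which do not determine a measure. The obstacle is cancellation: at a complex point, a polynomial may be exponentially smaller than the terms from which it is built. We show that on a random tree the loss caused by cancellation is asymptotically deterministic. The argument applies well beyond subtrees.

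Let $\cT_n$ be uniformly distributed either on the labelled trees of order $n$ or on the isomorphism classes of trees of order $n$. All results below hold in both models, with limits that depend on the model. A property holds for \emph{almost every tree} if its probability tends to $1$.

A \emph{spin system} consists of polynomials $a_{ij}=a_{ji}$ and $b_i\ne0$, for $1\le i,j\le q$, with nonnegative integer coefficients. It is \emph{connected} if the matrix $(a_{ij}(1))$ is nonzero and irreducible. Its partition function is
\[
Z_T(z)=\sum_{\sigma:V(T)\to\{1,\dots,q\}}\ \prod_{v\in V(T)}b_{\sigma(v)}(z)\prod_{uv\in E(T)}a_{\sigma(u)\sigma(v)}(z).
\]
The independence polynomial is the case $b=(1,z)$, $a_{11}=a_{12}=1$, $a_{22}=0$. The Ising and Potts models with rational parameters, in the field or the temperature variable, are further examples. The \emph{domination polynomial} counts dominating sets by size.

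\begin{theorem}\label{thm:limit}
Let $F$ be the subtree polynomial, the domination polynomial, or the partition function of a connected spin system. There is a deterministic subharmonic function $f$ on $\mathbb C$ such that, for every disk $D$,
\[
\E\int_D\Big|\frac1n\log|F_{\cT_n}(z)|-f(z)\Big|\,dx\,dy\longrightarrow0 .
\]
The measures $\frac1n\sum_{F_{\cT_n}(\zeta)=0}\delta_\zeta$, with roots counted by multiplicity, converge weakly in probability to $\nu=\frac1{2\pi}\Delta f$.
\end{theorem}

For subtree roots we can say much more. If $S$ is a tree with root $v$, put $W_S=1+\Phi_{S,v}$, and let
\[
\Omega=\{z\in\mathbb C:\ |W_S(z)|<1\text{ for some rooted tree }S\}.
\]
This open set contains the disk $|z+1|<1$.

\begin{theorem}\label{thm:support}
Let $f$ and $\nu$ be the limits for the subtree polynomial, and let $H$ be the interior of $\{f=0\}$.
\begin{enumerate}
\item[(1)] The measure $\nu$ is a probability measure without atoms, and $f(z)=\int\log|z-\zeta|\,d\nu(\zeta)\ge0$.
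\item[(2)] The set $H$ contains every zero of every $W_S$, the set $H\cap\Omega$ is dense in $\Omega$, and $\supp\nu=\overline\Omega\setminus H$.
\item[(3)] A compact set with connected complement that contains $\supp\nu$ also contains $\Omega$.
\item[(4)] The support of $\nu$ is nowhere dense and has positive area. Its complement has infinitely many components.
\end{enumerate}
\end{theorem}

For instance, taking $S$ to be a path shows that every root of unity other than $1$ lies in a hole of the support. Part (3) shows that Theorem~\ref{thm:JMW} is asymptotically attained by almost every tree, and that Conjecture~\ref{conj} fails for almost every tree.

\begin{corollary}\label{cor}
For each $\varepsilon>0$ there is $c>0$ such that almost every tree of order $n$ has at least $cn$ subtree roots with $|z|>2-\varepsilon$. There is also $c'>0$ such that almost every tree of order $n$ has at least $c'n$ subtree roots with $|z+\frac12|>\frac32+c'$.
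\end{corollary}

Section~2 introduces the class of polynomials that we treat and collects facts about random trees. Theorem~\ref{thm:limit} is proved in Section~3. Theorem~\ref{thm:support} and Corollary~\ref{cor} are proved in Section~4, and Section~5 contains some remarks and questions.

\section{Preliminaries}

Rooted trees are taken up to isomorphism. The \emph{branches} of a rooted tree $T$ are the components left by deleting the root, each rooted at a neighbor of the root. The \emph{fringe subtree} $T_v$ consists of $v$ and its descendants. Let $m_S(T)$ and $N_S(T)$ be the numbers of branches and of fringe subtrees of $T$ that are isomorphic to $S$. To \emph{glue} rooted trees is to identify their roots. If $T$ has branches $T_1,\dots,T_d$, the standard recursions for subtrees (see \cite{BM}) read
\begin{equation}\label{eq:rec}
W_T=1+z\prod_{i=1}^dW_{T_i},\qquad \Phi_T=\sum_{v\in V(T)}(W_{T_v}-1).
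\end{equation}

We now abstract this structure. Suppose that $\mathbb Z[z]^r$ carries a commutative and associative $\mathbb Z[z]$-bilinear product with an identity. Let $A:\mathbb Z[z]^r\to\mathbb Z[z]^r$ and $\ell:\mathbb Z[z]^r\to\mathbb Z[z]$ be $\mathbb Z[z]$-linear. Define recursively
\[
V_T=U_{T_1}\cdots U_{T_d},\qquad U_T=AV_T .
\]
Thus $V$ is multiplicative under gluing. For a rooted tree $R$, let $G_R$ be the matrix of the bilinear form $(x,y)\mapsto\ell(xU_Ry)$.

Let $F$ assign a nonzero polynomial $F_T$ to each tree $T$. We call $F$ \emph{admissible} if there are data as above such that $F_T=\ell(V_T)$ for every choice of root, and the following conditions hold.
\begin{enumerate}
\item[(A1)] $\det G_R\neq0$ whenever $|R|\ge2$.
\item[(A2)] For every $N\ge r$ there are distinct rooted trees $X_1,\dots,X_N$ of equal order such that any $r$ of the vectors $V_{X_k}$ are linearly independent over $\mathbb Q(z)$.
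\end{enumerate}

\begin{lemma}\label{lem:adm}
The polynomials in Theorem~\ref{thm:limit} are admissible.
\end{lemma}

\begin{proof}
In each case we choose rooted trees $B,B'$ of equal order, and form $X_k$ by gluing $k$ copies of $B$ and $N-k$ copies of $B'$. It is enough to check independence at one value of $z$.

\emph{Subtree polynomial.} Take $r=3$ and
\begin{gather*}
xy=(x_1y_1,\ x_2y_2,\ x_2y_3+x_3y_2),\\
Ax=(x_2+zx_1,\ x_2,\ zx_1+x_3),\qquad \ell(x)=zx_1+x_3 .
\end{gather*}
By induction, $V_T=(\Phi_{T,v}/z,\,1,\,\Phi_T-\Phi_{T,v})$ when $T$ has root $v$, and
\begin{equation}\label{eq:U}
U_T=(W_T,\,1,\,\Phi_T).
\end{equation}
Over $\mathbb Q(z)$ the element $U_R$ is invertible and the form $\ell(xy)$ is nondegenerate. This gives (A1). Let $B$ and $B'$ be the path $P_3$, rooted at a leaf and at its center. At $z=1$ we get $V_{X_k}=(3^k4^{N-k},1,2N+k)$. Any three of these vectors are independent, because $k\mapsto(3/4)^k$ is strictly convex.

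In the other two cases the product is coordinatewise. Suppose that at some $z>0$ the coordinates of $V_B$ and $V_{B'}$ are positive and the ratios $\beta_i=V_B(i)/V_{B'}(i)$ are distinct. Then (A2) holds, since the generalized Vandermonde determinant $\det(\beta_i^{k_j})$ is nonzero for distinct $k_1,\dots,k_r$.

\emph{Domination polynomial.} Consider sets of nonroot vertices, weighted by $z$ to the power of their size. Let $V_T(1)$ count those that dominate $T$ once the root is added. Let $V_T(2)$ count those that dominate all nonroot vertices, and let $V_T(3)$ count those among the latter that contain no neighbor of the root. These three quantities are multiplicative under gluing, and the recursion holds with
\[
Ax=(zx_1+x_2,\ zx_1+x_2-x_3,\ x_2-x_3),\qquad \ell(x)=zx_1+x_2-x_3 .
\]
If $|R|\ge2$, the set of all nonroot vertices is counted by each coordinate of $U_R$. So these coordinates are nonzero and (A1) holds. For $P_5$ rooted at a leaf and at its center, the vectors $V$ at $z=1$ are $(11,9,3)$ and $(9,9,1)$. The three ratios are distinct.

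\emph{Spin systems.} Take $(Ax)_i=\sum_ja_{ij}b_jx_j$ and $\ell(x)=\sum_ib_ix_i$. Call spins $i,j$ equivalent if $V_T(i)=V_T(j)$ for all $T$. Keep one coordinate from each class, and add up the coefficients of equivalent coordinates in $A$ and in $\ell$. This does not change the values computed for trees. Let $r$ be the number of classes. The coefficients of $\ell$ and the coordinates of each $U_R$ are nonzero polynomials with nonnegative coefficients, which gives (A1). If $r=1$, then (A2) is trivial, so let $r\ge2$.

Evaluate at a transcendental $z>0$. For inequivalent $i,j$ put $\phi_{ij}(T)=\log(V_T(i)/V_T(j))$. Suppose that $\phi_{ij}(T)$ depends only on $|T|$. Stars rooted at the center show that it equals $c(|T|-1)$ for a constant $c$. On paths rooted at a leaf it is bounded, since the all-ones vector lies between two positive multiples of the Perron vector of $(a_{ij}b_j)$. Hence $c=0$, and $i,j$ are equivalent because $z$ is transcendental. This is a contradiction.

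So there are rooted trees $B_{ij},B'_{ij}$ of equal order on which $\phi_{ij}$ differs. Form $B$ by gluing $k_{ij}$ copies of each $B_{ij}$, and form $B'$ in the same way from the $B'_{ij}$. Each difference $\phi_{gh}(B)-\phi_{gh}(B')$ is a nonzero linear form in the $k_{ij}$. A suitable choice of positive integers $k_{ij}$ makes all these differences nonzero, and then the $\beta_i$ are distinct.
\end{proof}

From now on fix an admissible $F$ and a disk $D$. We write $\|\cdot\|$ for the maximum norm on $\mathbb C^r$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the norms of $L^1(D)$, $L^2(D)$. The letter $C$ denotes constants that depend only on $F$, $D$ and the model of random tree. By (A1), $U_T\ne0$ for $|T|\ge2$. The same holds for a single vertex, because $U_{P_2}=AU_{P_1}$. Put
\[
u_T(z)=\log\|U_T(z)\| .
\]
The recursion for $U_T$ provides a constant $K$ such that
\begin{equation}\label{eq:sub}
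u_T\le K(d+1)+\sum_{i=1}^du_{T_i}\qquad\text{on }D.
\end{equation}

\begin{lemma}\label{lem:L2}
The functions $u_T$, $\log|F_T|$ and, for $|T|\ge2$, $\log|\det G_T|$ have $L^2(D)$ norm at most $C|T|$.
\end{lemma}

\begin{proof}
By induction, the coordinates of $U_T$ and $V_T$ have degree at most $C|T|$ and modulus at most $e^{C|T|}$ on $D$. The same then holds for $F_T$ and $\det G_T$. This bounds the positive parts of the logarithms. A nonzero $Q\in\mathbb Z[z]$ has leading coefficient of modulus at least $1$, so $\log^-|Q(z)|\le\sum_{Q(\zeta)=0}\log^-|z-\zeta|$. Hence $\|\log^-|Q|\|_2\le C\deg Q$, which bounds the negative parts.
\end{proof}

We turn to random trees. For a rooted tree $T$, set $p(T)=e^{-|T|}/|\mathrm{Aut}\,T|$ in the labelled model. In the unlabelled model set $p(T)=\rho^{|T|}$, where $\rho\approx0.3383$ is Otter's constant. Let $p_n=\sum_{|T|=n}p(T)$, and let $\cR_n$ be the random rooted tree of order $n$ with $\Prob(\cR_n=T)=p(T)/p_n$. We use the following known facts.
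\begin{enumerate}
\item[(R1)] We have $\sum_np_n=1$ and $p_n\sim cn^{-3/2}$ with $c>0$ (Cayley's formula; Otter \cite{Otter}). Forgetting the root of $\cR_n$ gives the isomorphism class of $\cT_n$. This is exact in the labelled model, and holds up to $o(1)$ in total variation in the unlabelled model (Stufler \cite{Stufler}).
\item[(R2)] For each $S$, the ratio $N_S(\cR_n)/n$ converges in probability to a constant $\hat p(S)$ \cite{Aldous,Wagner}.
\item[(R3)] The height of $\cR_n$ is $O(\sqrt n)$ in probability \cite{RS,DG}.
\end{enumerate}
The definition of $p$ gives two more facts directly.
\begin{enumerate}
\item[(R4)] Under $p$, the variables $m_S$ are independent. In the labelled model $m_S$ is Poisson with mean $p(S)$. In the unlabelled model $\Prob(m_S\ge k)=p(S)^k$.
\item[(R5)] If $T$ arises by attaching $L$ as a new branch at the root of $B$, and $|L|>|B|$, then $p(T)=p(B)p(L)$.
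\end{enumerate}

\begin{lemma}\label{lem:fringe}
For all $S$ and $n$ we have $\hat p(S)>0$ and $\sum_{m\le n}\E N_S(\cR_m)\le Cn^2\hat p(S)$.
\end{lemma}

\begin{proof}
For $0<x<1$ let $P(x)=\sum_np_nx^n$ and $M_S(x)=\sum_Tp(T)N_S(T)x^{|T|}$. We have
\[
N_S(T)=\mathbf 1_{T=S}+\sum_{S'}m_{S'}(T)N_S(S'),\qquad
\sum_Tp(T)m_{S'}(T)x^{|T|}=P(x)\sum_k\big(p(S')x^{|S'|}\big)^k .
\]
The last sum is over $k=1$ in the labelled model and over all $k\ge1$ in the unlabelled model. Therefore $(1-P(x))M_S(x)$ equals $p(S)x^{|S|}$ plus a power series with nonnegative coefficients. In particular, it is positive and increasing.

By (R1) and (R2), there are constants $c_1,c_2>0$, independent of $S$, such that as $x\uparrow1$,
\[
1-P(x)\sim c_1\sqrt{1-x},\qquad M_S(x)=\frac{c_2\hat p(S)+o(1)}{\sqrt{1-x}} .
\]
Hence $0<(1-P(x))M_S(x)\le c_1c_2\hat p(S)$ for all $x\in(0,1)$. Taking $x=e^{-1/n}$ gives
\[
\sum_{m\le n}p_m\,\E N_S(\cR_m)\le e\,M_S(x)\le C\sqrt n\,\hat p(S).
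\]
Finally, $p_m\ge n^{-3/2}/C$ for $m\le n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}

We first prove convergence for the norm of the whole vector $U_T$, and only on average over the order. Writing a logarithm as a sum over fringe subtrees is the approach taken at $z=1$ in \cite{Wagner,CWW}, where the summands are bounded. At complex $z$ they are unbounded. As in Kingman's subadditive ergodic theorem \cite{Kingman}, we use instead that they have a sign.

\begin{lemma}\label{lem:average}
There is $f\in L^1(D)$ such that the numbers $\varepsilon_m=\E\|u_{\cR_m}-mf\|_1$ satisfy $\sum_{m\le n}\varepsilon_m=o(n^2)$.
\end{lemma}

\begin{proof}
For $T$ with branches $T_1,\dots,T_d$, define $\tau_T=K(d+1)+\sum_iu_{T_i}-u_T$. By \eqref{eq:sub}, $\tau_T\ge0$ on $D$. Summing over all fringe subtrees of $T$ gives
\begin{equation}\label{eq:toll}
u_T=K(2|T|-1)-\sum_SN_S(T)\tau_S .
\end{equation}
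Integrate this over $D$. Since the $\tau_S$ are nonnegative, Lemma~\ref{lem:L2} yields $\sum_SN_S(T)\|\tau_S\|_1\le C|T|$. By (R2) and Fatou's lemma,
\begin{equation}\label{eq:summable}
\sum_S\hat p(S)\|\tau_S\|_1\le C .
\end{equation}
So $f=2K-\sum_S\hat p(S)\tau_S$ belongs to $L^1(D)$. Writing $|D|$ for the area of $D$, we get from \eqref{eq:toll} that
\[
\frac1{n^2}\sum_{m\le n}\varepsilon_m\le\frac{K|D|}n+\sum_S\|\tau_S\|_1\cdot\frac1{n^2}\sum_{m\le n}\E\big|N_S(\cR_m)-m\hat p(S)\big| .
\]
For fixed $S$, the last average tends to $0$ by (R2). By Lemma~\ref{lem:fringe} it is at most $C\hat p(S)$. Now apply dominated convergence, using \eqref{eq:summable}.
\end{proof}

The property in Lemma~\ref{lem:average} determines $f$ almost everywhere. Thus the functions obtained for different disks fit together to give $f\in L^1_{\rm loc}(\mathbb C)$.

It remains to pass from most orders to all orders, and from the norm of a vector to the single polynomial $F_T$. We do both at once by cutting $\cR_n$ at a random place. The construction is a finite version of Kesten's decomposition along a spine \cite{Kesten}.

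Fix $0<\delta<\frac12$ and $N\ge r$, and take $X_1,\dots,X_N$ from (A2). Let $j=\lceil\delta\sqrt n\rceil$, and let $B_1,B_2,\dots$ be independent rooted trees with law $p$. Independently for each $i>j$, if $B_i=X_k$ for some $k$, \emph{mark} the index $i$ with probability $\min_lp(X_l)/p(X_k)$. Let $J$ be the first marked index. Then $B_J=X_\kappa$, where $\kappa$ is uniform on $\{1,\dots,N\}$ and independent of $(J,B_1,\dots,B_{J-1})$. Put
\[
s=|B_1|+\dots+|B_J|,\qquad \cE=\{s\le\delta n\}.
\]
Since the $X_k$ have equal order, $s$ is a function of $(J,B_1,\dots,B_{J-1})$. On $\cE$, choose $L$ with the law of $\cR_{n-s}$, conditionally on all previous choices. Join the roots of $B_1,\dots,B_J,L$ by a path in this order. Let $T^*$ be the resulting tree of order $n$, rooted at the root of $B_1$.

\begin{lemma}\label{lem:spine}
As $n\to\infty$ with $\delta$ and $N$ fixed, the following hold.
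\begin{enumerate}
\item[(a)] $\Prob(\cE^c)\le C\sqrt\delta+o(1)$.
\item[(b)] $\max_m\Prob(s=m)\le C/(\delta^2n)$.
\item[(c)] $\Prob(\cE,\ T^*=T)\le(1+o(1))\,\Prob(\cR_n=T)$, uniformly in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=s'+s''$ with $s'=|B_1|+\dots+|B_j|$. The variable $s''$ is finite and independent of $s'$, and its law does not depend on $n$. For $t=\delta n/2$, Markov's inequality and (R1) give
\[
\Prob(s'>t)\le \frac jt\,\E\min\{|B_1|,t\}\le\frac{Cj}{\sqrt t}.
\]
This proves (a).

By (R1), $s'/j^2$ converges to a stable law of index $\frac12$, which has a bounded density. The local limit theorem for lattice variables \cite[\S50]{GK} gives $\max_m\Prob(s'=m)\le C/j^2$. This proves (b).

For (c), fix a rooted tree $T$ of order $n$. The vertices $v$ with $|T_v|>n/2$ form a path starting at the root. If $T^*=T$ on $\cE$, then the roots of $B_1,\dots,B_J,L$ form an initial segment of this path. So $T$ determines one finite sequence of rooted trees, of which $(B_1,\dots,B_J)$ must be an initial segment, and $T$ and $J$ determine $L$. By (R5), $p(T)=p(B_1)\cdots p(B_J)p(L)$. Let $q_J$ be the probability that the marking rule, applied to this sequence, first marks $J$. Then $\sum_Jq_J\le1$, and
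\[
\Prob(\cE,\ T^*=T)\le\sum_Jq_J\,\frac{p(T)}{\min_{n/2\le m\le n}p_m}\le(1+o(1))\frac{p(T)}{p_n}. \qedhere
\]
\end{proof}

The next lemma says that, for most values of $\kappa$, little is lost at the cut.

\begin{lemma}\label{lem:glue}
As $n\to\infty$ with $\delta$ and $N$ fixed,
\[
\E\big[\|\log|F_{T^*}|-u_L\|_1;\ \cE\big]\le Cn\big(\delta+N^{-1/2}\big)+O(1).
\]
\end{lemma}

\begin{proof}
Condition on $(J,B_1,\dots,B_{J-1},L)$ in the event $\cE$. Then $\kappa$ is still uniform. Let $R$ be the part of $T^*$ formed by $B_1,\dots,B_{J-1}$, rooted at the root of $B_{J-1}$. For large $n$ we have $2\le|R|\le\delta n$. Rooting $T^*$ at the root of $B_J$ shows that, when $\kappa=k$, the polynomial $F_{T^*}$ equals
\[
F_k:=\ell(V_{X_k}U_RU_L)=V_{X_k}^{\mathsf T}G_RU_L .
\]
In particular,
\begin{equation}\label{eq:upper}
\log|F_k|\le u_L+C\delta n\qquad\text{on }D.
\end{equation}

For an $r$-element set $I\subseteq\{1,\dots,N\}$, let $M_I$ be the matrix with rows $V_{X_k}$, $k\in I$. By (A1) and (A2), outside a finite set of points $z$ we have
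\[
U_L=G_R^{-1}M_I^{-1}(F_k)_{k\in I}.
\]
Let $\gamma(z)$ be the largest of the operator norms of the $M_I(z)^{-1}$. The function $\log^+\gamma$ lies in $L^1(D)$ and does not depend on $n$. By Cramer's rule, $G_R^{-1}$ has norm at most $e^{C|R|}/|\det G_R|$ on $D$. Consequently, for all but finitely many $z\in D$, every such $I$ contains an index $k$ with
\begin{equation}\label{eq:lower}
\log|F_k|\ge u_L-C\delta n-\log^-|\det G_R|-\log^+\gamma .
\end{equation}
So at each such $z$, inequality \eqref{eq:lower} fails for at most $r-1$ indices $k$.

Let $D_k\subseteq D$ be the set where \eqref{eq:lower} fails for $k$. Then $\sum_k|D_k|\le r|D|$. On $D\setminus D_k$ we use \eqref{eq:upper}, \eqref{eq:lower} and Lemma~\ref{lem:L2}. On $D_k$ we use Lemma~\ref{lem:L2} and the Cauchy--Schwarz inequality. Together they give
\[
\|\log|F_k|-u_L\|_1\le C\delta n+\|\log^+\gamma\|_1+Cn|D_k|^{1/2}.
\]
The average of $|D_k|^{1/2}$ over $k$ is at most $(r|D|/N)^{1/2}$, and the lemma follows.
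\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We prove the statement for every admissible $F$, which suffices by Lemma~\ref{lem:adm}. For a tree $T$ of order $n$, let $g(T)=n^{-1}\|\log|F_T|-nf\|_1$. By Lemma~\ref{lem:L2}, $g\le C$. On $\cE$,
\[
n\,g(T^*)\le\|\log|F_{T^*}|-u_L\|_1+\|u_L-|L|f\|_1+\delta n\|f\|_1 .
\]
By Lemmas~\ref{lem:spine}(b) and~\ref{lem:average}, the expectation of the middle term on $\cE$ is
\[
\sum_{(1-\delta)n\le m\le n}\Prob(s=n-m)\,\varepsilon_m\le\frac C{\delta^2n}\sum_{m\le n}\varepsilon_m=o(n).
\]
With Lemma~\ref{lem:glue}, this gives $\E[g(T^*);\cE]\le C(\delta+N^{-1/2})+o(1)$.

By Lemma~\ref{lem:spine}(a) and (c), the law of $\cR_n$ is the sum of $1-o(1)$ times the law of $T^*$ on $\cE$ and a positive measure of mass at most $C\sqrt\delta+o(1)$. Therefore
\[
\limsup_{n\to\infty}\E g(\cR_n)\le C\big(\sqrt\delta+N^{-1/2}\big).
\]
Let $\delta\to0$ and $N\to\infty$. Then $\E g(\cR_n)\to0$, and $\E g(\cT_n)\to0$ by (R1).

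Thus $f$ is an $L^1_{\rm loc}$ limit of subharmonic functions, and we replace it by its subharmonic representative. For $\varphi\in C_c^\infty(\mathbb C)$,
\[
\frac1n\sum_{F_{\cT_n}(\zeta)=0}\varphi(\zeta)=\frac1{2\pi n}\int\log|F_{\cT_n}|\,\Delta\varphi\ \longrightarrow\ \int\varphi\,d\nu
\]
in probability. No mass escapes to infinity, because Jensen's formula gives
\[
\sum_{F_T(\zeta)=0}\log^+|\zeta|\le\log\max_{|z|=1}|F_T(z)|\le C|T| .
\]
Hence the convergence is weak convergence.
\end{proof}

\section{The support of the limit measure}

In this section $F$ is the subtree polynomial. By \eqref{eq:rec} and \eqref{eq:U},
\begin{equation}\label{eq:norm}
\max\{1,|W_T|,|\Phi_T|\}=\|U_T\|\le2|T|\max\Big\{1,\ \max_v|W_{T_v}|\Big\}.
\end{equation}
Fix a large disk $D$. By Lemma~\ref{lem:average} and (R3), there is a deterministic sequence of rooted trees $R$, with $|R|\to\infty$ and height $o(|R|)$, along which $u_R/|R|\to f$ in $L^1(D)$. Since $u_R\ge0$, we get $f\ge0$ almost everywhere. A subharmonic function is the limit of its averages over shrinking disks. Hence $f\ge0$ everywhere, and if $f\le0$ almost everywhere on an open set, then $f=0$ on that set.

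\begin{lemma}\label{lem:harmonic}
The function $f$ is harmonic outside $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $z\notin\overline\Omega$. Then $z\ne0$, and $|W_S(z)|\ge1$ for all $S$. If $T_i$ is a branch of $T$, then \eqref{eq:rec} gives $|z||W_{T_i}|\le|W_T-1|\le2|W_T|$. So if $T$ has height $h$, then by \eqref{eq:norm},
\[
|W_T|\le\|U_T\|\le2|T|\max\{1,2/|z|\}^h\,|W_T| .
\]
Along the sequence chosen above, $f$ is therefore the $L^1_{\rm loc}$ limit on $D\setminus\overline\Omega$ of the harmonic functions $|R|^{-1}\log|W_R|$. Since $D$ is arbitrary, the lemma follows.
\end{proof}

The holes arise as follows. Near a zero of $W_S$, each copy of $S$ multiplies the product at its parent by a very small number, and this stops exponential growth. The recursion that we use to measure this resembles the one for the flux of cars in parking on random trees \cite{CH}.

\begin{lemma}\label{lem:hole}
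If $W_S(z_0)=0$, then $f$ vanishes on a neighborhood of $z_0$.
\end{lemma}

\begin{proof}
Let $a=\log(2+|z_0|)$, and let $\Lambda>0$ be chosen later. Define
\[
Y(T)=a+\max\Big\{0,\ \sum_{i=1}^dY(T_i)-\Lambda\,\mathbf 1_{m_S(T)\ge1}\Big\}.
\]
Then $0\le Y(T)\le a|T|$. Let $O$ be a neighborhood of $z_0$ on which $|z|\le|z_0|+1$ and $|W_S|\le e^{-\Lambda}$. By \eqref{eq:rec} and induction, $|W_T|\le e^{Y(T)}$ on $O$ for all $T$.

We claim that $\sum_Tp(T)e^{\theta Y(T)}<\infty$ for suitable $\theta,\Lambda>0$. Let $y_h(T)=Y(T)$ if $T$ has height less than $h$, and $y_h(T)=0$ otherwise. Put $\phi_h=\sum_Tp(T)e^{\theta y_h(T)}$, so that $\phi_0=1$. For $T$ with law $p$, let $\Sigma=\sum_iy_h(T_i)$. By (R4),
\[
\E e^{\theta\Sigma}\le\exp\big(\phi_h-1+\eta(\theta)\big),
\]
where $\eta=0$ in the labelled model, and in the unlabelled model
\[
\eta(\theta)=\sum_{k\ge2}\frac1k\sum_T\rho^{k|T|}\big(e^{k\theta a|T|}-1\big).
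\]
For small $\theta$ the inner sum is at most $\rho^{k-1}e^{k\theta a}$, because $\sum_T\rho^{|T|}=1$. So $\eta(\theta)\to0$ as $\theta\to0$, by dominated convergence.

Let $\alpha=\Prob(m_S\ge1)>0$. By the independence in (R4), $\E[e^{\theta\Sigma};m_S=0]\le(1-\alpha)\E e^{\theta\Sigma}$. On the event $m_S\ge1$ we use $e^{\theta\max\{0,\Sigma-\Lambda\}}\le1+e^{\theta(\Sigma-\Lambda)}$. This gives
\[
\phi_{h+1}\le e^{\theta a}\Big(\alpha+\big(1-\alpha+e^{-\theta\Lambda}\big)e^{\phi_h-1+\eta(\theta)}\Big).
\]
Choose $\xi>0$ with $\alpha+(1-\alpha)e^\xi<1+\xi$. Then choose $\theta$ small, and then $\Lambda$ large, so that $\phi_h\le1+\xi$ implies $\phi_{h+1}\le1+\xi$. The claim follows by monotone convergence.

By Markov's inequality, the class $\mathcal B=\{T:\theta Y(T)>3\log n\}$ has $p(\mathcal B)=O(n^{-3})$. By (R4), $\Prob(m_{S'}\ge1)\le p(S')$ for all $S'$. So the trees that have a branch in a given class have total weight at most the weight of that class. Iterating, the trees that have a fringe subtree in $\mathcal B$ at a given depth have weight at most $p(\mathcal B)$. Hence $\cR_n$ has a fringe subtree in $\mathcal B$ with probability at most $np(\mathcal B)/p_n=o(1)$. When it has none, \eqref{eq:norm} gives $|\Phi_{\cR_n}|\le2n^{1+3/\theta}$ on $O$. By Theorem~\ref{thm:limit}, $f\le0$ almost everywhere on $O$.
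\end{proof}

The next proof uses Montel's theorem to produce zeros, as is common in work on the independence polynomial; see \cite{PR}.

\begin{lemma}\label{lem:dense}
Every nonempty open subset of $\Omega$ meets $H$.
\end{lemma}

\begin{proof}
It is enough to consider an open disk $O$ on which $|W_S|<1$ for some $S$. Note that $0\notin O$. If some $W_T$ has a zero in $O$, we apply Lemma~\ref{lem:hole}. If $|W_T|\le1$ on $O$ for every $T$, then $f=0$ on $O$ by \eqref{eq:norm}.

Suppose that neither case occurs. After shrinking $O$, there is $S'$ with $|W_{S'}|>1$ on $O$. The positive function $-\log|W_{S'}|/\log|W_S|$ is not constant on $O$. Otherwise $\log|W_{S'}|+c\log|W_S|$ would vanish on $O$ for some $c>0$. Being harmonic off a finite set, it would vanish near infinity, which is false.

Choose positive integers $a,b$ such that $a/b$ lies strictly between two values of this function, and put $Q=W_S^aW_{S'}^b$. Then $|Q|<1$ on one nonempty open subset of $O$, and $|Q|>1$ on another. So the family $1+zQ^k$, $k\ge1$, is not normal on $O$. But by \eqref{eq:rec}, each member of this family is of the form $W_T$, and it omits the values $0$ and $1$ on $O$. This contradicts Montel's theorem.
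\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
(1) The polynomial $\Phi_T$ is monic of degree $|T|$, and by Theorem~\ref{thm:JMW} its roots lie in a fixed compact set. So $\nu$ is a probability measure with logarithmic potential $f$. We have seen that $f\ge0$. At an atom, $f$ would equal $-\infty$.

(2) The first two statements are Lemmas~\ref{lem:hole} and~\ref{lem:dense}. The function $f$ is harmonic on $H$ and, by Lemma~\ref{lem:harmonic}, outside $\overline\Omega$. So $\supp\nu\subseteq\overline\Omega\setminus H$. Conversely, suppose that $f$ is harmonic on a disk centered at $z\in\overline\Omega$. This disk meets $H$ by Lemma~\ref{lem:dense}. Hence $f$ vanishes on the whole disk, and $z\in H$.

(3) Let $X$ be such a compact set. If $\Omega\not\subseteq X$, then $\mathbb C\setminus X$ meets $H$. Since $f$ is harmonic on the connected set $\mathbb C\setminus X$, it vanishes there. This is impossible, because $f(z)\to\infty$ as $z\to\infty$.

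(4) The support is nowhere dense by (2). Suppose that $f=0$ almost everywhere on the disk $|z+1|<1$, and hence everywhere on it. Then $\nu$ has no mass in this disk, and $\int\log|\zeta+1|\,d\nu(\zeta)=f(-1)=0$. So $\nu$ is carried by the circle $|z+1|=1$. By (3), $\Omega$ lies in the closed disk $|z+1|\le1$. But $e^{2\pi i/3}$ lies on the circle, and it belongs to the open set $\Omega$, being a zero of $W_{P_2}=1+z+z^2$. This is a contradiction. Thus $\{f>0\}\cap\Omega$ has positive area, and by (2) it is contained in $\supp\nu$.

By analytic continuation, each component of $H$ is a component of $\mathbb C\setminus\supp\nu$. A connected set with more than one point is non-thin at each point of its closure \cite[Theorem~3.8.3]{Ransford}. This means that at such a point, a subharmonic function equals its upper limit along the set. So $f$ vanishes on the closure of each component of $H$. If there were only finitely many components, $f$ would vanish on $\overline H\supseteq\Omega$, which we have just excluded.
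\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $X$ be a closed disk that does not contain $\Omega$. By Theorem~\ref{thm:support}(3), $\nu(\mathbb C\setminus X)>0$. By Theorem~\ref{thm:limit}, almost every tree of order $n$ has at least $\frac12\nu(\mathbb C\setminus X)\,n$ subtree roots outside $X$. The first statement follows, since $\Omega$ contains the disk $|z+1|<1$.

For the second statement we need a point of $\Omega$ with $|z+\frac12|>\frac32$. Let $S$ be the path of order $2m-1$, rooted at its center. Put $t=2\pi/m$ and $z=\exp(it+t^2/5)$. As $m\to\infty$, we have $z^m-1\sim2\pi t/5$ and $z-1\sim it$. Hence
\[
W_S(z)=1+z\Big(\frac{z^m-1}{z-1}\Big)^2\longrightarrow1-\frac{4\pi^2}{25}\in(-1,0),
\]
so $z\in\Omega$ for large $m$. On the other hand,
\[
\Big|z+\frac12\Big|^2=e^{2t^2/5}+e^{t^2/5}\cos t+\frac14=\frac94+\frac{t^2}{10}+O(t^4),
\]
which exceeds $\frac94$ for large $m$.
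\end{proof}

\section{Concluding remarks}

Brown and Mol \cite{BM} observed that subtree roots seem to cluster around $-\frac12$. For a tree of order $n\ge2$, the sum of the subtree roots is $-s_{n-1}(T)$, which is minus the number of leaves. So the barycenter of $\nu$ is minus the limiting proportion of leaves. This is $-1/e$ for labelled trees and about $-0.438$ for unlabelled trees.

The limit measure for the independence polynomial $I_T$ is of a different kind from the one for subtrees: it has an atom at every independence root of every tree $S$. To see this, root $S$ anywhere, let $S^+$ be the rooted tree whose only branch is $S$, and let $B$ have the branches $S$ and $S^+$. The polynomial $I_S$ is the first coordinate of $U_S$ and the second coordinate of $U_{S^+}$, so it divides both coordinates of $V_B$. Therefore $I_S^{N_B(T)}$ divides $I_T$, and each root of $I_S$ has mass at least $\hat p(B)>0$.

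Our proof expresses $f$ as the convergent series $2K-\sum_S\hat p(S)\tau_S$, but it gives neither a closed form nor a rate of convergence. We do not know whether the limit measure of the subtree roots is absolutely continuous. We also do not know whether the subtree roots have a limiting distribution along every Benjamini--Schramm convergent sequence of trees. The argument of Section~3 relies on randomness to exclude exponential cancellation, so it does not settle that question.

\begin{thebibliography}{99}
\small
\bibitem{ACFK} M. Ab\'ert, P. Csikv\'ari, P. E. Frenkel, G. Kun, Matchings in Benjamini--Schramm convergent graph sequences, Trans. Amer. Math. Soc. 368 (2016) 4197--4218.
\bibitem{AH} M. Ab\'ert, T. Hubai, Benjamini--Schramm convergence and the distribution of chromatic roots for sparse graphs, Combinatorica 35 (2015) 127--151.
\bibitem{Aldous} D. Aldous, Asymptotic fringe distributions for general families of random trees, Ann. Appl. Probab. 1 (1991) 228--266.
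\bibitem{BM} J. I. Brown, L. Mol, On the roots of the subtree polynomial, European J. Combin. 89 (2020) 103181.
\bibitem{CWW} S. Cambie, S. Wagner, R. Wang, Benjamini--Schramm convergence and subtrees of trees, arXiv:2605.07664.
\bibitem{CHJR} I. Chio, C. He, A. L. Ji, R. K. W. Roeder, Limiting measure of Lee--Yang zeros for the Cayley tree, Comm. Math. Phys. 370 (2019) 925--957.
\bibitem{CF} P. Csikv\'ari, P. E. Frenkel, Benjamini--Schramm continuity of root moments of graph polynomials, European J. Combin. 52 (2016) 302--320.
\bibitem{CH} N. Curien, O. H\'enard, The phase transition for parking on Galton--Watson trees, Discrete Anal. (2022).
\bibitem{DG} M. Drmota, B. Gittenberger, The shape of unlabeled rooted random trees, European J. Combin. 31 (2010) 2028--2063.
\bibitem{GK} B. V. Gnedenko, A. N. Kolmogorov, Limit Distributions for Sums of Independent Random Variables, Addison-Wesley, 1954.
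\bibitem{Jamison} R. E. Jamison, On the average number of nodes in a subtree of a tree, J. Combin. Theory Ser. B 35 (1983) 207--223.
\bibitem{JMW} X. Jin, T. Ma, Y. Wang, Proof of a Brown-Mol conjecture on subtree roots, arXiv:2608.07898.
\bibitem{Kesten} H. Kesten, Subdiffusive behavior of random walk on a random cluster, Ann. Inst. H. Poincar\'e Probab. Statist. 22 (1986) 425--487.
\bibitem{Kingman} J. F. C. Kingman, The ergodic theory of subadditive stochastic processes, J. Roy. Statist. Soc. Ser. B 30 (1968) 499--510.
\bibitem{Otter} R. Otter, The number of trees, Ann. of Math. 49 (1948) 583--599.
\bibitem{PR} H. Peters, G. Regts, On a conjecture of Sokal concerning roots of the independence polynomial, Michigan Math. J. 68 (2019) 33--55.
\bibitem{RW} D. Ralaivaosaona, S. Wagner, On the distribution of subtree orders of a tree, Ars Math. Contemp. 14 (2018) 129--156.
\bibitem{Ransford} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.
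\bibitem{RS} A. R\'enyi, G. Szekeres, On the height of trees, J. Austral. Math. Soc. 7 (1967) 497--507.
\bibitem{Stufler} B. Stufler, Probabilistic enumeration and equivalence of nonisomorphic trees, Discrete Math. Theor. Comput. Sci. 27:3 (2025), arXiv:2305.16453.
\bibitem{Wagner} S. Wagner, Central limit theorems for additive tree parameters with small toll functions, Combin. Probab. Comput. 24 (2015) 329--353.
\end{thebibliography}

\end{document}
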